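\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,xcolor}
\usepackage[framemethod=tikz]{mdframed}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\congest}{\ensuremath{\mathsf{CONGEST}}\xspace}
\newcommand{\vcongest}{\ensuremath{\mathsf{VCONGEST}}\xspace}
\newcommand{\MCDS}{\ensuremath{\mathsf{MCDS}}\xspace}
\newcommand{\OPT}{\ensuremath{\mathsf{OPT}}\xspace}
\newcommand{\bO}{\mathcal{O}}
\newcommand{\tO}{\tilde{\mathcal{O}}}
\newcommand{\El}{\mathcal{E}}
\renewcommand{\paragraph}[1]{\vspace{0.15cm}\noindent{\bf #1}:}

\title{Tight Distributed Approximation of\\ Minimum-Weight Connected Dominating Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

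\begin{document}
\maketitle

\begin{abstract}
We give a deterministic \congest algorithm that finds a $(\ln\Delta+9)$-approximation of the minimum-weight connected dominating set (\MCDS) in $\tO(D+\sqrt n)$ rounds. Here $n$, $D$ and $\Delta$ are the size, diameter and maximum degree of the network. The previous distributed algorithm [Ghaffari---ICALP'14] is randomized and has factor $\bO(\log n)$. Our factor is new even for sequential polynomial-time algorithms, where the best bounds were $(1.35+\eps)\ln n$ and $2\ln\Delta+\bO(1)$. If each node must send the same message to all its neighbors, we obtain the same factor with randomization, and $\ln\Delta+\ln\ln\Delta+\bO(1)$ without it.

The round complexity is optimal up to logarithmic factors, and the approximation factor is optimal up to an additive $\bO(\ln\ln\Delta)$ unless $\mathsf P=\mathsf{NP}$. We also prove an unconditional lower bound: for $\Delta\le\sqrt n$, a factor of $\ln\Delta-4\ln\ln n$ requires $\tilde\Omega(n/\Delta)$ rounds, even with unbounded local computation.
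\end{abstract}

\section{Introduction and Related Work}

A connected dominating set (CDS) is the usual formalization of a network backbone: it is a connected set of nodes that every other node reaches in one hop. In the \MCDS problem, nodes have weights and we seek a CDS of least total weight. This paper determines, up to lower-order terms, how well a polynomial-time algorithm can approximate \MCDS, and shows that a distributed algorithm with small messages attains this factor in near-optimal time. We first review the sequential and the distributed background.

\subsection{A Closeup of \texorpdfstring{\MCDS}{MCDS}, in Contrast with Set Cover}

Without the connectivity requirement, the problem is a case of weighted set cover, and the greedy algorithm has factor $\ln\Delta+\bO(1)$. The leading term of this factor cannot be improved in polynomial time unless $\mathsf P=\mathsf{NP}$ \cite{Feige,DS,Trevisan}. The hardness carries over to \MCDS: for large constant $\Delta$, a factor of $\ln\Delta-\bO(\ln\ln\Delta)$ is $\mathsf{NP}$-hard \cite{CC}.

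With equal weights, connectivity costs only an additive constant, since Guha and Khuller \cite{GK98} achieve $\ln\Delta+3$. With general weights, all earlier algorithms that we know lose a multiplicative constant. The best factor in terms of $n$ was $(1.35+\eps)\ln n$, also by Guha and Khuller \cite{GK99}, who refined the spiders of Klein and Ravi \cite{KR}. The best factor in terms of $\Delta$ was $2H_\Delta=2\ln\Delta+\bO(1)$, by Zhou et al.\ \cite{Zhou}.

\subsection{\texorpdfstring{\MCDS}{MCDS} under Congestion}

In the \congest model \cite{Peleg}, an edge carries $\bO(\log n)$ bits per round. Ghaffari \cite{Ghaffari} gave a randomized $\bO(\log n)$-approximation of \MCDS in $\tO(D+\sqrt n)$ rounds of this model. Using \cite{DasSarma}, he also showed that $\tilde\Omega(D+\sqrt n)$ rounds are necessary for any polynomial factor. He posed three questions.
\begin{itemize}
\item[(1)] Can the factor be reduced to $(1+o(1))\ln n$?
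\item[(2)] Can an $\bO(\log n)$ factor be achieved in $\tO(D+\sqrt n)$ rounds of \vcongest, also called broadcast \congest, where a node sends one common message to all its neighbors?
\item[(3)] Does unbounded local computation allow an $o(\log n)$ factor in a non-trivial number of rounds?
\end{itemize}

\subsection{Results}

Our main theorem answers the first question. It also replaces $n$ by $\Delta$ in the factor and removes the randomness.

\begin{mdframed}[hidealllines=true,backgroundcolor=gray!25]
\begin{theorem}\label{thm:main}
A deterministic \congest algorithm finds a $(\ln\Delta+9)$-approximation of \MCDS in $\tO(D+\sqrt n)$ rounds, using polynomial-time local computation.
\end{theorem}
\end{mdframed}

Simulating the network gives a sequential polynomial-time algorithm with the same factor. The next theorem answers the second question.

\begin{theorem}\label{thm:broadcast}
In $\tO(D+\sqrt n)$ rounds of \vcongest, \MCDS can be approximated within
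\begin{itemize}
\item[(a)] $\ln\Delta+9$ with high probability, by a randomized algorithm;
\item[(b)] $\ln\Delta+9$ deterministically, if $\Delta\le\sqrt n$;
\item[(c)] $\ln\Delta+\ln\ln\Delta+\bO(1)$ deterministically, for every $\Delta$.
\end{itemize}
\end{theorem}

For the third question, we show that unbounded computation does not give a fast algorithm.

\begin{theorem}\label{thm:lb}
Let $n$ be sufficiently large and let $\ln^5 n\le\Delta\le\sqrt n$. Consider a \congest algorithm that, with probability at least $2/3$, finds a $(\ln\Delta-4\ln\ln n)$-approximation of \MCDS on $n$-node graphs of maximum degree at most $\Delta$ and diameter $\bO(\log n)$. It needs $\tilde\Omega(n/\Delta)$ rounds, regardless of its local computation.
\end{theorem}

Taking $\Delta=\lceil e^{\rho}\ln^5 n\rceil$ shows that every factor $\rho=o(\log n)$ needs $n^{1-o(1)}$ rounds. The theorems also give a sharp threshold. For $\Delta=n^{\gamma}$ with fixed $0<\gamma<1/2$ and logarithmic diameter, the factor $\ln\Delta+9$ takes $\tO(\sqrt n)$ rounds, whereas $\ln\Delta-\bO(\ln\ln\Delta)$ takes $\tilde\Omega(n^{1-\gamma})$ rounds.

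\subsection{Other Related Work}

Deterministic \congest algorithms with factor $\bO(\log\Delta)$ are known for the unweighted CDS problem \cite{DKM} and for weighted set cover \cite{FGGKR}. Deurer, Kuhn and Maus \cite{DKM} note that their method does not extend to weighted CDS. We know of no improvement on \cite{Ghaffari} for the weighted problem in general networks.

Our algorithm draws on several known ideas. Counting \emph{pieces} is the method of \cite{GK98} for the unweighted case. We sum this count over weight thresholds, as in the formula for the weight of a minimum spanning tree used in \cite{CRT}. Making greedy purchases to lower the cost of a crude completion is Zelikovsky's relative greedy method \cite{Zel}. Freezing the components during a phase comes from \cite{Ghaffari}, and our parallel selection follows Berger, Rompel and Shor \cite{BRS}. We derandomize it by gradually rounding a pairwise objective, in the style of \cite{Luby,FGGKR}.

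The lower bound combines Feige's partition systems \cite{Feige} with set disjointness, following Nisan's bound for set cover \cite{Nisan}. The closest distributed result is by Bacrach et al.\ \cite{BCDELP}, who used two-party reductions to prove logarithmic inapproximability of distance-$2$ domination and of Steiner tree variants. We use many players in order to get the leading constant $1$. Efron, Grossman and Khoury \cite{EGK} used multi-party disjointness in \congest for independent sets.

\section{Preliminaries}

\paragraph{Distributed Model} The network $G=(V,E)$ is connected and has $n\ge3$ nodes, with distinct ids of $b=\bO(\log n)$ bits. Rounds are synchronous. In each round, a \congest node may send different $\bO(\log n)$-bit messages to its neighbors, while a \vcongest node sends a single such message, which may name an addressee. In both models we can build a BFS tree, and compute a global sum or maximum, in $\bO(D)$ rounds. We thus assume that $n$, $\Delta$ and the largest weight are known. The notations $\tO$ and $\tilde\Omega$ hide powers of $\log n$, and ``with high probability'' means with probability at least $1-n^{-2}$.

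\paragraph{Notations and Problem Statement} Each node $v$ knows its \emph{cost} (or weight) $c(v)$, a nonnegative integer polynomial in $n$. At the end it must know whether it belongs to the output. For any function $g$ and set $S$, we write $g(S)=\sum_{x\in S}g(x)$. The set $N[v]$ consists of $v$ and its neighbors, and $N[S]=\bigcup_{v\in S}N[v]$. Thus $S$ is a CDS if $N[S]=V$ and $G[S]$ is connected. We fix a cheapest CDS \OPT.

\paragraph{A Basic Tool (Aggregation)} The following is standard in \congest \cite{KP,Thurimella}. We include a proof to confirm that broadcasts suffice.

\begin{lemma}\label{lem:agg}
Let $G'$ be a subgraph of $G$ in which each node knows its incident edges and holds an $\bO(\log n)$-bit integer. In $\tO(D+\sqrt n)$ deterministic \vcongest rounds, each node can learn the minimum, the maximum and the sum of the integers in its component of $G'$.
\end{lemma}
\begin{proof}
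Let $R=\lceil\sqrt n\rceil$. We compute a ruling set as in \cite{AGLP}. Initially all nodes are roots. For each of the $b$ id positions in turn, the roots with bit $0$ flood a signal for $2R$ hops in $G'$, and the roots with bit $1$ that hear it resign. The final roots are more than $2R$ apart in $G'$, and each node is within $2Rb$ of one. A simultaneous BFS from them partitions $G'$ into trees of depth at most $2Rb$. We aggregate within each tree.

Each tree contains the radius-$R$ ball of its root. So a tree that is not a whole component has more than $R$ nodes, and there are at most $\sqrt n$ such trees. All nodes maintain a partition of these trees into groups, initially singletons. Each tree finds an edge of $G'$ to another group, if it has one. These edges are announced to everyone by pipelining on the global BFS tree, in $\bO(D+\sqrt n)$ rounds, and the groups they join are merged. After $\bO(\log n)$ repetitions the groups are the components. The aggregates of the trees are then announced in the same way. Every message goes to a parent, to all children or to all neighbors, so it can be broadcast.
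\end{proof}

\section{The Algorithm for \texorpdfstring{\MCDS}{MCDS}}

\subsection{The Outline}

We grow a set $X$, initially empty, over $\bO(\log^2 n)$ phases. We never require $X$ to be dominating or connected. Instead, we track a potential that bounds the cost of completing $X$ to a CDS. Each phase solves a covering problem and buys nodes that lower the potential efficiently. After the last phase, one minimum spanning tree computation completes $X$.

The algorithms of \cite{Ghaffari,Zhou} buy stars, each made of a center and of neighbors that link it to existing components. A node of \OPT can serve both as a center and as such a link, and their analyses charge it a logarithmic factor in each role. Our phases buy only centers. The links are left to the completion, and this role will account for only a constant multiple of $c(\OPT)$.

\subsection{A High-level View of the Algorithm}

\begin{definition}[Pieces]
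The \emph{pieces} of a set $S\subseteq V$ are the components of $G[S]$ and the singletons $\{u\}$ with $u\notin N[S]$. Their number is $p(S)$. A node $v\notin S$ \emph{touches} a piece $P$ if $N[v]\cap P\ne\emptyset$.
\end{definition}

Pieces are disjoint and connected, and $p(S)=1$ exactly when $S$ is a CDS. Each node outside $S$ touches at least one and at most $\Delta+1$ pieces.

\paragraph{Challenge 1} The number of pieces says little about the cost of joining them, because the links may be cheap or expensive. We therefore count pieces at every cost scale, treating all cheaper nodes as if they were already bought.

\begin{definition}[Levels]
Let $L=\bO(\log n)$ be the least positive integer such that all costs are below $2^L$, and let $V_i=\{v:c(v)<2^i\}$. For a \emph{level} $i\in\{0,\dots,L-1\}$, let $k_i(X)=p(X\cup V_i)$ if this number is at least $2$, and $k_i(X)=0$ otherwise.
\end{definition}

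Our potential is $3\sum_i2^ik_i(X)$. We will use the fact that every cost $c(v)$ satisfies
\begin{equation}\label{eq:binary}
c(v)\le\sum_{i:\,v\notin V_i}2^i\le 2c(v).
\end{equation}

To decide which purchases are worthwhile, we put a slowly rising price on the pieces of each level.

\begin{definition}[Prices]
The \emph{price} of level $i$ in phase $t\ge0$ is
\[
y_i^t=\min\{3\cdot2^i,\ a_i(1+\eps)^t\},\qquad\text{where}\quad \eps=\frac1{100\,(8+\lceil\ln(\kappa n)\rceil)}.
\]
The \emph{main schedule} has $a_i=\eps2^i/(2n)$ and $\kappa=6$. The \emph{flat schedule} has $a_i=\eps/(2n)$ and $\kappa=3L$. Level $i$ is \emph{active} in phase $t$ if $y_i^t<3\cdot2^i$. We let $T=\bO(\log^2n)$ be the first phase with no active level.
\end{definition}

The flat schedule is needed only for Theorem~\ref{thm:broadcast}(c).

\paragraph{Challenge 2} A purchase removes the pieces it touches, but it also creates a piece at every level where the node was not yet present. We make the node pay for these new pieces in advance. Its \emph{surcharge} in phase $t$ is
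\[
\sigma_t(v)=\sum_{i\text{ active in phase }t,\ v\notin V_i}y_i^t .
\]
The following observation says that the surcharges are small in total.

\begin{observation}\label{obs:sigma}
Under either schedule, every node $v$ satisfies the following.
\begin{itemize}
\item[(i)] $\sigma_t(v)\le6c(v)$ for all $t$, and $\sigma_0(v)\le\eps c(v)/n$.
\item[(ii)] $\eps\sum_t\sigma_t(v)\le6(1+\eps)c(v)$.
\item[(iii)] $\eps\sum_t\min\{c(v),\Delta\sigma_t(v)\}\le\big((1+\eps)\ln(\kappa\Delta)+1+2\eps\big)c(v)$.
\end{itemize}
\end{observation}
\begin{proof}
Part (i) follows from \eqref{eq:binary}. So does part (ii), since the prices of level $i$ in its active phases form a geometric series with sum at most $3\cdot2^i(1+\eps)/\eps$.

For (iii), assume $c(v)>0$ and let $t_v$ be the last phase with $\sigma_t(v)>0$. For $0\le j\le t_v$ we have
\[
\sigma_{t_v-j}(v)\le\kappa\, c(v)(1+\eps)^{-j}.
\]
For the main schedule this follows from (i), because all levels are active in the same phases. For the flat schedule, there are at most $L$ active levels, and their common price in phase $t_v$ is below $3c(v)$. Bound the terms with $j\le\ln(\kappa\Delta)/\ln(1+\eps)$ by $c(v)$ each. The remaining terms sum to at most $c(v)(1+\eps)/\eps$. The claim follows from $\eps/\ln(1+\eps)\le1+\eps$.
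\end{proof}

\subsection{The Algorithm for One Phase}\label{sec:phase}

Phase $t\in\{1,\dots,T\}$ has four steps.

\begin{itemize}
\item[($\mathcal S1$)] For each active level $i$ with $k_i(X)>0$, each piece $P$ of $X\cup V_i$ gives an \emph{element} $f=(i,P)$ of weight $y(f)=y_i^t$. The elements stay fixed during the phase. We find and label the pieces with Lemma~\ref{lem:agg}, and each node announces its labels to its neighbors.

\item[($\mathcal S2$)] Each node $v\notin X$ of positive cost is a \emph{candidate}. It computes its \emph{threshold} $\tau(v)=c(v)+\sigma_t(v)$ and the set $\El(v)$ of elements $(i,P)$ such that $v\notin V_i$ and $v$ touches $P$. We write $\El(Y)=\bigcup_{v\in Y}\El(v)$.

\item[($\mathcal S3$)] We select a set $Y$ of candidates such that
\begin{align}
y(\El(Y))&\ge(1-\eps)\,\tau(Y),\tag{P1}\label{P1}\\
y(\El(v)\setminus\El(Y))&<\tau(v)\quad\text{for every candidate }v.\tag{P2}\label{P2}
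\end{align}

\item[($\mathcal S4$)] We add $Y$ to $X$.
\end{itemize}

\paragraph{The selection in step $\mathcal S3$} Start with $Y=\emptyset$. Let $U$ be the current set of elements outside $\El(Y)$, and let $y_U(v)=y(\El(v)\cap U)$. A candidate is \emph{alive} if $y_U(v)\ge\tau(v)$. The \emph{degree} of $f\in U$ is the number of alive candidates $v$ with $f\in\El(v)$. As $Y$ grows, the set $U$, the set of alive candidates and the degrees can only shrink.

We run \emph{epochs} $\delta=2^{\lceil\log_2n\rceil},\dots,4,2,1$. Epoch $\delta$ starts with all degrees at most $\delta$. It calls an element of $U$ \emph{heavy} if its degree exceeds $\delta/2$, and it eliminates the heavy elements by running the following iteration $\bO(\eps^{-1}\log n)$ times.
\begin{quote}
\emph{Mark} a set $B$ of alive candidates. Call $f\in U$ \emph{shared} if it lies in $\El(v)$ for at least two nodes $v\in B$. A node $v\in B$ joins $Y$ if the shared elements in $\El(v)$ weigh at most $\eps\, y_U(v)$.
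\end{quote}
The set $B$ is chosen at random (Lemma~\ref{lem:rand}) or deterministically (Lemma~\ref{lem:det}).

\subsection{Analysis}

We first bound the cost, using only \eqref{P1} and \eqref{P2}. We then show that the selection achieves these properties quickly.

\subsubsection{Cost Related Analysis}

\begin{lemma}\label{lem:pieces}
Let $S\subseteq V$ and $Y\subseteq V\setminus S$.
\begin{itemize}
\item[(a)] If the nodes of $Y$ together touch $m$ pieces of $S$, then $p(S\cup Y)\le p(S)-m+|Y|$. Moreover, $p(S\cup Y)\le p(S)$.
\item[(b)] If $p(S)\ge2$, then every piece of $S$ is touched by a node of $\OPT\setminus S$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) At most $|Y|$ pieces of $S\cup Y$ contain a node of $Y$. Each of the others is a piece of $S$ that $Y$ does not touch. For the second claim, add the nodes of $Y$ one at a time. Each touches at least one piece.

(b) A piece $\{u\}$ with $u\notin N[S]$ is touched by the node of \OPT that dominates $u$, and this node is not in $S$. Now let $P$ be a component of $G[S]$. If $\OPT\subseteq P$, then $P$ dominates $G$ and is the only piece, a contradiction. Hence \OPT has a node outside $P$. Since \OPT is connected and meets $N[P]$, it contains a node of $N[P]\setminus P$. This node is not in $S$, because $P$ is a component.
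\end{proof}

The next lemma is the completion that we run after phase $T$.

\begin{lemma}\label{lem:complete}
Given any $X\subseteq V$, we can find a CDS of cost at most $c(X)+3\sum_i2^ik_i(X)$ in $\tO(D+\sqrt n)$ deterministic \vcongest rounds.
\end{lemma}
\begin{proof}
Each node $u\notin N[X]$ picks a cheapest node $\pi(u)\in N[u]$. Let $S$ consist of $X$, the zero-cost nodes $V_0$, and the picked nodes. Then $S$ is dominating. At each level $i$ with $\pi(u)\notin V_i$, the set $N[u]$ misses $X\cup V_i$, so $\{u\}$ is a piece counted by $k_i(X)$. By \eqref{eq:binary},
\[
c(S)\le c(X)+\sum_i2^ik_i(X).
\]

Each node outside $S$ now chooses one edge to $S$, called its \emph{anchor}. Anchors have length $0$. The length of any other edge is the least $j\in\{0,\dots,L\}$ such that both its ends lie in $S\cup V_j$. Compute a minimum spanning tree $F$ by Bor\r{u}vka's algorithm, which takes $\bO(\log n)$ applications of Lemma~\ref{lem:agg}. Output $S$ together with both ends of every non-anchor edge of $F$. A node outside the output is incident in $F$ only to its own anchor, so it is a leaf of $F$. The output is therefore connected.

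The edges of length at most $i$ connect each component of $G[S\cup V_i]$, and they attach every other node to $S$. They thus form at most $p(S\cup V_i)\le p(X\cup V_i)$ components, by Lemma~\ref{lem:pieces}(a). It follows that $F$ has at most $k_i(X)$ edges of length greater than $i$. A non-anchor edge of length $j$ adds cost at most $2(2^j-1)=2\sum_{i<j}2^i$. Summing over $F$, the added cost is at most $2\sum_i2^ik_i(X)$.
\end{proof}

Let $Y_t$ be the set selected in phase $t$, let $X_t=Y_1\cup\dots\cup Y_t$, and write $k_i^t=k_i(X_t)$. By Lemma~\ref{lem:pieces}(a), $k_i^t$ is non-increasing in $t$.

\begin{lemma}\label{lem:phase}
Every phase $t\ge1$ satisfies
\begin{align}
\sum_iy_i^t\,(k_i^{t-1}-k_i^t)&\ge(1-7\eps)\,c(Y_t),\label{eq:paid}\\
\sum_{i\text{ active}}y_i^tk_i^t&\le6c(Y_t)+\sum_{v\in\OPT}\Big(\sigma_t(v)+\min\{c(v),\Delta\sigma_t(v)\}\Big).\label{eq:left}
\end{align}
\end{lemma}
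\begin{proof}
Write $Y=Y_t$. For an active level $i$, let $m_i$ be the number of its elements in $\El(Y)$. Lemma~\ref{lem:pieces}(a), applied to $X_{t-1}\cup V_i$ and $Y\setminus V_i$, gives
\[
k_i^t\le k_i^{t-1}-m_i+|Y\setminus V_i|.
\]
This also holds if $k_i^{t-1}=0$, since then $k_i^t=m_i=0$. Multiply by $y_i^t$ and sum over the active levels:
\begin{equation}\label{eq:drop}
\sum_{i\text{ active}}y_i^tk_i^t\le\sum_{i\text{ active}}y_i^tk_i^{t-1}-y(\El(Y))+\sigma_t(Y).
\end{equation}
By \eqref{P1} and Observation~\ref{obs:sigma}(i),
\[
y(\El(Y))-\sigma_t(Y)\ge(1-\eps)c(Y)-\eps\,\sigma_t(Y)\ge(1-7\eps)c(Y).
\]
Inactive levels contribute nonnegative terms to \eqref{eq:paid}, so \eqref{eq:paid} follows.

The right side of \eqref{eq:drop} is the weight of the elements outside $\El(Y)$, plus $\sigma_t(Y)\le6c(Y)$. By Lemma~\ref{lem:pieces}(b), every element lies in $\El(v)$ for some candidate $v\in\OPT$. For such a $v$, the weight of $\El(v)\setminus\El(Y)$ is at most $c(v)+\sigma_t(v)$ by \eqref{P2}. It is also at most $(\Delta+1)\sigma_t(v)$, since $v$ touches at most $\Delta+1$ pieces per level. This proves \eqref{eq:left}.
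\end{proof}

\begin{lemma}\label{lem:cost}
If all phases satisfy \eqref{P1} and \eqref{P2}, the output costs at most $(\ln(\kappa\Delta)+7.15)\,c(\OPT)$.
\end{lemma}
\begin{proof}
Since $y_i^T=3\cdot2^i$, Lemma~\ref{lem:complete} bounds the cost by $W=c(X_T)+\sum_iy_i^Tk_i^T$. Summation by parts gives
\begin{equation}\label{eq:parts}
\sum_{t=1}^T\sum_iy_i^t(k_i^{t-1}-k_i^t)+\sum_iy_i^Tk_i^T=\sum_iy_i^1k_i^0+\sum_{t=1}^{T-1}\sum_i(y_i^{t+1}-y_i^t)k_i^t.
\end{equation}
By \eqref{eq:paid}, the left side is at least $(1-7\eps)W$.

On the right side, all levels are active at $t=0$, so Lemma~\ref{lem:pieces}(b) and Observation~\ref{obs:sigma}(i) give
\[
\sum_iy_i^1k_i^0\le(1+\eps)(\Delta+1)\,\sigma_0(\OPT)\le\eps(1+\eps)\,c(\OPT).
\]
The increment $y_i^{t+1}-y_i^t$ is at most $\eps y_i^t$ if level $i$ is active in phase $t$, and is zero otherwise. Put $z=\ln(\kappa\Delta)$. By \eqref{eq:left} and Observation~\ref{obs:sigma}(ii) and (iii), the last sum in \eqref{eq:parts} is at most
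\[
6\eps\, c(X_T)+\big(6(1+\eps)+(1+\eps)z+1+2\eps\big)c(\OPT).
\]
Altogether, $(1-13\eps)W\le(1+\eps)(z+7+2\eps)\,c(\OPT)$. Our choice of $\eps$ ensures $\eps\le1/(100(z+8))$, and hence $(1+\eps)/(1-13\eps)\le1+15\eps$. Therefore
\[
W\le\big(z+7+15\eps(z+8)\big)c(\OPT)\le(z+7.15)\,c(\OPT).\qedhere
\]
\end{proof}

\subsubsection{Speed Related Analysis}

Property \eqref{P1} holds however the sets $B$ are chosen. Indeed, when $v$ joins $Y$, the unshared elements of $\El(v)\cap U$ weigh at least $(1-\eps)y_U(v)\ge(1-\eps)\tau(v)$, and they are counted for no other node. If epoch $\delta=1$ ends with no heavy element, then no candidate is alive, which is \eqref{P2}.

Once $B$ is known, an iteration takes $\tO(D+\sqrt n)$ rounds of \vcongest. The marked nodes announce themselves. Level by level, each element computes the smallest and the largest id of a marked node touching it, using Lemma~\ref{lem:agg}. It is shared exactly when these ids differ, and its nodes announce the result. The set $U$ is updated in the same way. It remains to choose $B$ so that heavy elements disappear quickly.

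\begin{lemma}\label{lem:rand}
Mark each alive candidate independently with probability $\eps/(4\delta)$. Then each heavy element leaves $U$ with probability at least $\eps/16$.
\end{lemma}
\begin{proof}
Fix a heavy element $f$ and an alive $v$ with $f\in\El(v)$, and condition on $v$ being marked. All degrees are at most $\delta$, so each element of $\El(v)\cap U$ is shared with probability at most $\eps/4$. By Markov's inequality, $v$ fails to join $Y$ with probability at most $1/4$. Hence, with conditional probability at least $1/2$, the node $v$ joins and $f$ is unshared. These events are disjoint for the more than $\delta/2$ choices of $v$. Their total probability is at least $\frac\delta2\cdot\frac\eps{4\delta}\cdot\frac12$.
\end{proof}

The deterministic rule needs elements to \emph{count} candidates, although a candidate may have many neighbors in one piece. A \emph{contact} of $v$ in $f=(i,P)\in\El(v)$ is a single node of $N[v]\cap P$, chosen by $v$, that knows it was chosen. With contacts, Lemma~\ref{lem:agg} lets each element count the candidates of any given set that touch it.

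\begin{lemma}\label{lem:det}
Suppose each alive candidate $v$ has a contact in each element of $\El(v)\cap U$. In $\tO(D+\sqrt n)$ deterministic \vcongest rounds, we can find a set $B$ for which the iteration removes at least an $\eps/256$ fraction of the heavy elements from $U$.
\end{lemma}
\begin{proof}
Let $Z>0$ be the number of heavy elements, and let $h(v)$ be the number of them in $\El(v)$. Let $A$ be the set of alive candidates with $h(v)\ge1$, so that $h(A)>Z\delta/2$. We define an estimate of the progress made by a set $B\subseteq A$, and then find a good set by repeated halving.

\paragraph{The estimate} Let $M=Ln$, which bounds the number of elements. For $v\in A$ and $f\in\El(v)\cap U$, define the integer
\[
\beta(v,f)=\Big\lceil\frac{M\,h(v)\,y(f)}{\eps\,y_U(v)}\Big\rceil+M\cdot\mathbf 1[f\text{ is heavy}].
\]
Then $\sum_f\beta(v,f)\le Mh(v)/\eps+M+Mh(v)\le2Mh(v)/\eps$. For $v\in B\subseteq A$, put
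\[
C_v(B)=\sum_{f\in\El(v)\cap U}\beta(v,f)\,\big|\{w\in B\setminus\{v\}:f\in\El(w)\}\big|,\qquad C(B)=\frac2M\sum_{v\in B}C_v(B).
\]
The quantity $C(B)$ is a sum of fixed nonnegative terms over the pairs of distinct nodes in $B$. Since degrees are at most $\delta$, we have $C(A)\le4\delta\,h(A)/\eps$.

Suppose $B$ is marked, and call $v\in B$ \emph{good} if $C_v(B)\le Mh(v)/2$. The shared elements of a good node $v$ weigh at most $\eps y_U(v)/2$, so $v$ joins $Y$. They also include at most $h(v)/2$ heavy elements. Every other node of $B$ has $h(v)<2C_v(B)/M$. So the number of heavy elements that leave $U$ is at least
\begin{equation}\label{eq:progress}
\sum_{v\text{ good}}\frac{h(v)}2\ge\frac{h(B)-C(B)}2.
\end{equation}

\paragraph{The halving} Let $J=\lceil\log_2(16\delta/\eps)\rceil$ and $\eta=1/(2J)$. We use a small family of two-colorings of the ids, as in \cite{AGHP}. Let $\mu=\lceil\log_2(b/\eta)\rceil$. Read the id of $v$ as the coefficient list of a polynomial $Q_v$ of degree less than $b$ over $\mathbb F_{2^\mu}$. For $\alpha\in\mathbb F_{2^\mu}$ and $\gamma\in\{0,1\}^\mu$, color $v$ by the inner product modulo $2$ of $\gamma$ with the bits of $Q_v(\alpha)$. Two distinct polynomials agree on at most an $\eta$ fraction of the points $\alpha$. Hence a uniformly random coloring gives two distinct nodes the same color with probability at most $(1+\eta)/2$. There are $4^\mu=\bO(\log^4n)$ colorings.

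Define
\[
\Phi_j(B)=2^{-j}h(B)-\Big(\frac{1+\eta}4\Big)^jC(B).
\]
Choose a random coloring and a random color, and let $B'$ be the nodes of $B$ with this color. Each node is kept with probability $1/2$, and each pair with probability at most $(1+\eta)/4$. Thus $\mathbb E[\Phi_{j-1}(B')]\ge\Phi_j(B)$.

Start with $B=A$. For $j=J,\dots,1$, try all $2\cdot4^\mu$ choices of $B'$, and replace $B$ by one that maximizes $\Phi_{j-1}(B')$. We have $(1+\eta)^J<2$ and $16\delta/\eps\le2^J<32\delta/\eps$. So the final set satisfies
\[
h(B)-C(B)=\Phi_0(B)\ge\Phi_J(A)\ge2^{-J}h(A)\Big(1-2\cdot2^{-J}\cdot\frac{4\delta}\eps\Big)\ge\frac{h(A)}{2^{J+1}}\ge\frac{\eps Z}{128}.
\]
Together with \eqref{eq:progress}, this gives the claimed progress.

\paragraph{The implementation} One count per level finds the heavy elements. To evaluate a set $B'$, each element counts and announces the nodes of $B'$ that touch it. Each $v\in B'$ then knows $C_v(B')$, and two global sums give $h(B')$ and $C(B')$. All transmitted numbers are polynomially bounded integers, and only polylogarithmically many sets are evaluated.
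\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of Theorem~\ref{thm:broadcast}(a) and (b)]
Use the main schedule. There are at most $Ln$ elements. By Lemma~\ref{lem:rand} or Lemma~\ref{lem:det}, $\bO(\eps^{-1}\log n)$ iterations therefore remove all heavy elements of an epoch. In the randomized case, this holds for all epochs of all phases with high probability, by a union bound. So \eqref{P1} and \eqref{P2} hold, and Lemma~\ref{lem:cost} gives the factor $\ln\Delta+\ln6+7.15<\ln\Delta+9$.

There are polylogarithmically many iterations in total, and each takes $\tO(D+\sqrt n)$ rounds and polynomial local time. Prices are computed locally and never sent. Apart from the choice of contacts, everything runs in \vcongest, and the randomized version needs no contacts. In \congest, contacts are informed in one round per level at the start of each phase. In \vcongest, each candidate can list its contacts in $L(\Delta+1)$ rounds, which is $\tO(\sqrt n)$ when $\Delta\le\sqrt n$.
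\end{proof}

Theorem~\ref{thm:broadcast}(c) is proved in Appendix~\ref{app:broadcast}, and Theorem~\ref{thm:lb} in Appendix~\ref{app:lb}.

\section{Open Problems and Future Work}

We have not removed the additive $\ln\ln\Delta$ in one case: deterministic \vcongest algorithms with $\Delta>\sqrt n$. It would suffice to carry out step $\mathcal S3$ in that setting with the unequal weights of the main schedule.

Theorem~\ref{thm:lb} exceeds the $\tilde\Omega(\sqrt n)$ bound only for degrees below $\sqrt n$. For larger degrees, the optimality of our factor rests on $\mathsf P\ne\mathsf{NP}$. Can unbounded local computation achieve the factor $(\frac12+o(1))\ln n$ on all graphs in $\tO(D+\sqrt n)$ rounds? By Theorem~\ref{thm:lb}, the constant $\frac12$ would be the best possible.

Finally, the power of $\log n$ in our round complexity is larger than in \cite{Ghaffari}, and we have not tried to minimize it or the constant $9$.

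\appendix

\section{The Deterministic Broadcast Case with Large Degrees}\label{app:broadcast}

Here we prove Theorem~\ref{thm:broadcast}(c). By part (b), we may assume $\Delta>\sqrt n$. We use the flat schedule, for which Lemma~\ref{lem:cost} gives the factor
\[
\ln\Delta+\ln(3L)+7.15=\ln\Delta+\ln\ln\Delta+\bO(1).
\]
The only obstacle is that a candidate may have too many contacts to list. Such a candidate covers so many nodes that few of its kind can be bought, so we can afford to buy them almost sequentially. We do this at the start of step $\mathcal S3$, using the fact that all elements of a phase now have equal weight.

\begin{lemma}\label{lem:dense}
Let $\Lambda=\lceil\log_2n\rceil+1$ and $\Gamma=\Lambda\sqrt n/\eps$. Under the flat schedule, in $\tO(D+\sqrt n)$ deterministic \vcongest rounds we can find a set $Y$ satisfying \eqref{P1} such that every alive candidate has fewer than $\Gamma$ elements outside $\El(Y)$.
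\end{lemma}
\begin{proof}
The \emph{scale} of an element is the least power of two that is at least its number of nodes. There are $\Lambda$ scales. Elements compute their scales by Lemma~\ref{lem:agg} and announce them. In this proof, $U$ denotes the set of elements not yet \emph{claimed}, initially all elements, and being alive refers to this set. A candidate $v$ is \emph{$s$-eligible} if it is alive, $|\El(v)\cap U|\ge\Gamma$, and $\El(v)\cap U$ has at least $\sqrt n$ elements of scale $s$. Since $U$ only shrinks, eligibility can be lost but never gained.

For each scale $s$, in decreasing order, repeat the following $\lfloor2L\sqrt n/s\rfloor$ times. Each element of $U$ of scale at most $s$ finds the smallest id of an $s$-eligible candidate that touches it. An $s$-eligible candidate that is the smallest for all its elements in $U$ of scale at most $s$ joins $Y$ and claims these elements. The elements involved have at most $s$ nodes, so flooding inside them implements one repetition in $\bO(sL)$ rounds. Each scale therefore takes $\bO(L^2\sqrt n)$ rounds.

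Whenever some candidate is $s$-eligible, the one with the smallest id joins $Y$. It claims at least $\sqrt n$ elements with more than $s/2$ nodes each. The sizes of all elements sum to at most $Ln$, so this can happen fewer than $2L\sqrt n/s$ times. Hence no $s$-eligible candidate remains after scale $s$.

Consider a node $v$ that joins at scale $s$. It is not eligible for any larger scale, so fewer than $\Lambda\sqrt n=\eps\Gamma$ of its elements in $U$ have a larger scale. It thus claims at least a $1-\eps$ fraction of $\El(v)\cap U$. As weights are equal, the claimed weight is at least $(1-\eps)y_U(v)\ge(1-\eps)\tau(v)$. No element is claimed twice, so \eqref{P1} holds.

At the end, an alive candidate with at least $\Gamma$ elements in $U$ would have at least $\Gamma/\Lambda\ge\sqrt n$ of one scale, and would be eligible. So there is none. Finally, we remove the remaining elements of $\El(Y)$ from $U$, using Lemma~\ref{lem:agg}.
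\end{proof}

After Lemma~\ref{lem:dense}, each alive candidate lists its contacts in the elements of $U$ in $\bO(\Gamma)=\tO(\sqrt n)$ rounds. We then run the epochs of Section~\ref{sec:phase}, starting from this $Y$ and marking by Lemma~\ref{lem:det}. They preserve \eqref{P1} and establish \eqref{P2}. This proves Theorem~\ref{thm:broadcast}(c).

\section{Round Complexity Lower Bound}\label{app:lb}

We prove Theorem~\ref{thm:lb} by a reduction from the following problem. Each of $r$ players holds a set $A_i\subseteq[m]$. Either the sets are pairwise disjoint, or they have one common member and are otherwise pairwise disjoint. Chakrabarti, Khot and Sun \cite{CKS} proved that a randomized protocol that distinguishes the two cases with error at most $1/3$ must write $\Omega(m/(r\log r))$ bits on a shared blackboard.

Set
\[
r=\lceil\ln n\rceil,\qquad m=\Big\lfloor\frac n{5r}\Big\rfloor,\qquad \ell=\Delta-1,\qquad q=\big\lfloor(r-1)\ln(\ell/r^3)\big\rfloor.
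\]
For large $n$ we have $\ell>r^3$ and $\ln\ell\le r/2$, so $q\le r^2/2$.

\begin{lemma}\label{lem:partition}
There are $m$ partitions $[\ell]=S_{j,1}\cup\dots\cup S_{j,r}$, for $j\in[m]$, such that no family of at most $q$ parts taken from distinct partitions covers $[\ell]$.
\end{lemma}
\begin{proof}
In each partition, put each point in a uniformly random part, independently. A fixed family as in the statement misses a given point with probability at least $(1-1/r)^q\ge e^{-q/(r-1)}\ge r^3/\ell$. It therefore covers $[\ell]$ with probability at most $e^{-r^3}$. There are at most $(mr+1)^q\le n^q\le e^{r^3/2}$ families, and a union bound finishes the proof.
\end{proof}

\paragraph{The graph} Player $i$ owns a \emph{set node} $s_{j,i}$ for each $j\in[m]$. For each $e\in\{0,1,\dots,\ell\}$, player $i$ also owns a balanced binary tree with $\lceil m/(\Delta-3)\rceil$ nodes, and a \emph{head} adjacent to its root. The $r$ heads with the same $e$ are joined in a path. These heads and their trees form a connected set $K_e$.

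Join $s_{j,i}$ to one node of player $i$'s tree in $K_e$ whenever $e=0$ or $e\in S_{j,i}$. Spread these edges so that each tree node gets at most $\Delta-3$ of them. So far there are at most $3mr+2\Delta r\le n$ nodes. To reach exactly $n$, add to $K_0$ a balanced binary tree that hangs from player $1$'s head and is owned by player $1$.

The maximum degree is at most $\Delta$. Each $K_e$ has diameter $\bO(\log n)$ and is adjacent to a set node, and each set node is adjacent to $K_0$. So the graph has diameter $\bO(\log n)$. The only edges between different players are the at most $\Delta r$ edges between heads.

The graph does not depend on the inputs, but the costs do. All nodes of the sets $K_e$ cost $1$. The node $s_{j,i}$ costs $n$ if $j\in A_i$, and $n^2$ otherwise.

\paragraph{The gap} Suppose $j$ lies in every $A_i$. Then $s_{j,1},\dots,s_{j,r}$ and all the sets $K_e$ form a CDS of cost at most $(r+1)n$.

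Now suppose the sets $A_i$ are pairwise disjoint. Every CDS meets every $K_e$, because all neighbors of a head of $K_e$ lie in $K_e$. To connect $K_e$ to $K_0$ for $e\ge1$, the CDS must contain some $s_{j,i}$ with $e\in S_{j,i}$. The parts corresponding to its set nodes thus cover $[\ell]$. Set nodes of cost $n$ come from distinct partitions. By Lemma~\ref{lem:partition}, the CDS contains more than $q$ of them, or else a node of cost $n^2$. In both cases it costs at least $(q+1)n$.

For large $n$, the ratio of the two bounds is
\[
\frac{q+1}{r+1}>\frac{r-1}{r+1}\ln\frac\ell{r^3}\ge\ln\ell-3\ln r-1>\ln\Delta-4\ln\ln n.
\]
So the cost of an approximation as in Theorem~\ref{thm:lb} reveals which case holds.

\paragraph{The simulation} Given an algorithm with $R$ rounds, each player simulates the nodes that it owns. It writes on the blackboard the messages that cross to other players and, at the end, the cost of its part of the output. This protocol errs with probability at most $1/3$ and uses $\bO((R+1)\Delta r\log n)$ bits. By \cite{CKS},
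\[
R+1=\Omega\Big(\frac m{\Delta r^2\log r\,\log n}\Big)=\Omega\Big(\frac n{\Delta\log^5n}\Big),
\]
which proves Theorem~\ref{thm:lb}.

\end{document}
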